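\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[equation]{Question}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cdh}{\operatorname{cdh}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\on}{\;\mathrm{on}\;}
\newcommand{\A}{\mathscr{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Negative $K$-groups of algebras with regular fibers]
{On the vanishing of negative $K$-groups of algebras with regular fibers}
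\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a noetherian scheme of dimension $d$, and let $\A$ be a
quasi-coherent sheaf of associative algebras, or of connective dg
algebras, whose derived fibers at all field-valued points are regular
noetherian. We prove that $K_q(X,\A)$ is zero for $q<-d$ and homotopy
invariant for $q=-d$. The algebra need not be commutative, finitely
generated, flat, or noetherian, and the characteristic is arbitrary.
\end{abstract}

\maketitle

\section*{Introduction}

Weibel~\cite[Question~2.9]{weibel} asked whether $K_q(X)=0$ for $q<-d$
when $X$ is noetherian of dimension $d$. For schemes essentially of
finite type over a field, this was shown by Corti\~nas, Haesemeyer,
Schlichting, and Weibel~\cite{chsw} in characteristic zero, and by
Geisser and Hesselholt~\cite{gh} over infinite perfect fields of
characteristic $p$, assuming strong resolution of singularities. Kerz,
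Strunk, and Tamme~\cite{kst} settled the general case. Their theorem
has since been extended to a class of stacks~\cite{bkrs} and to
non-noetherian schemes~\cite{ksat}. In the latter case, the bound is
the valuative dimension, and the Krull dimension will not
do~\cite{kelly}.

This paper concerns noncommutative coefficients. The closest earlier
work is that of Stapleton~\cite{stapleton}. He proves the vanishing
for smooth and proper connective dg algebras on $X$ and for their
pull-backs along smooth affine morphisms, and he leaves open homotopy
invariance in degree $-d$; see Sadhu~\cite{sadhu} for Azumaya
algebras. These algebras are all finite over a commutative algebra of
finite type, which makes the flattening theorem of Raynaud and
Gruson~\cite{rg} available. A Weyl algebra in characteristic zero is
not of this kind. We show that no such finiteness is needed, and that
a condition on the fibers is enough.

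We call a connective dg ring $C$ \emph{regular} if $\pi_nC=0$ for
large $n$ and every finitely presented right $\pi_0C$-module is
perfect as a $C$-module. We call it \emph{regular noetherian} if, in
addition, $\pi_0C$ is right noetherian. Thus, a right noetherian ring
is regular if and only if its finitely generated modules have finite
projective dimension. A \emph{fiber} of a quasi-coherent dg algebra
$\A$ on $X$ is its derived pull-back $\A_\kappa$ along any morphism
$\Spec\kappa\to X$ with $\kappa$ a field. For a flat algebra, this is
the ordinary pull-back. We write $K(X,\A)$ for the non-connective
$K$-theory of perfect $\A$-modules.

\begin{bigthm}\label{main}
Let $X$ be a noetherian scheme of finite dimension $d$, and let $\A$
be a connective quasi-coherent dg algebra on $X$ all of whose fibers
are regular noetherian.
\begin{enumerate}
\item[(i)] The group $K_q(X,\A)$ is zero for $q<-d$.
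\item[(ii)] The map $K_q(X,\A)\to K_q(X,\A[t_1,\dots,t_r])$ is an
isomorphism for $q\leqslant -d$ and $r\geqslant 0$.
\item[(iii)] There is a canonical isomorphism
$K_{-d}(X,\A)\cong H^d_{\cdh}(X,a_{\cdh}K_0(-,\A))$.
\end{enumerate}
\end{bigthm}

The case $\A=\OO_X$ is the theorem of Kerz, Strunk, and Tamme.
Theorem~\ref{main} also contains Stapleton's vanishing theorems and
supplies the missing degree. It further applies to Weyl algebras,
enveloping algebras, and iterated skew polynomial rings over any
commutative noetherian ring; see Corollary~\ref{examples}. The
dimension of the fibers does not enter the bound. The bound cannot be
improved, since $K_{-d}(\partial\Delta_k^{d+1})\cong\Z$ for every
field $k$~\cite[Introduction]{gh}.

The descent argument of~\cite{kst}, combined with the use of valuation
rings as in Kelly and Morrow~\cite{km}, reduces Theorem~\ref{main} to
the following local statement. Here $NK(C)$ is the cofiber of
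$K(C)\to K(C[t])$.

\begin{bigthm}\label{valuation}
Let $X$ and $\A$ be as in Theorem~\ref{main}, and let $\Spec V\to X$
be a morphism with $V$ a valuation ring. Then $K_q(\A_V)=0$ for $q<0$,
and $NK_q(\A_V)=0$ for $q\leqslant 0$.
\end{bigthm}

We deduce this from the next result, which replaces the flattening
theorem and is the main new ingredient of the paper.

\begin{bigthm}\label{perfect}
Let $R$ be a commutative noetherian ring, and let $A$ be a connective
dg $R$-algebra all of whose fibers are regular noetherian. Let
$R\to V$ be a map to a valuation ring, and let $f\in V$ be a non-zero
element such that the radical of $fV$ is the maximal ideal. Then every
finitely presented $\pi_0A_V$-module that is annihilated by a power of
$f$ is perfect over $A_V$.
\end{bigthm}

Such a module descends to an artinian subring of $V/f^N$, over which
it has a largest flat base-change. We remove the corresponding
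quotient and repeat. The artinian subring may grow at each step, but
the closed fiber of the module is replaced by a proper quotient, so
the process stops. The passage to a small subring of $V$ is in the
spirit of Bosch's treatment of ideals in Tate
algebras~\cite[Section~2.3]{bosch}.

Two weakenings of the hypothesis of Theorem~\ref{main} suggest
themselves. The first is to drop the ascending chain condition and to
ask only that the polynomial rings over the fibers be regular. We can
do so in characteristic zero. We have not been able to do so in
general; see Question~\ref{open}.

\begin{bigthm}\label{coherent}
Let $X$ be a noetherian $\mathbb{Q}$-scheme of finite dimension $d$,
and let $\A$ be a connective quasi-coherent dg algebra on $X$ such
that $\A_\kappa[t_1,\dots,t_r]$ is regular for every fiber $\A_\kappa$
and every $r\geqslant 0$. Then the conclusions of Theorem~\ref{main}
hold.
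\end{bigthm}

The second is to ask only that the fibers satisfy (i) and (ii) with
$d=0$. This fails, even for commutative algebras over a discrete
valuation ring. Nor can derived fibers be replaced by underived ones.

\begin{bigthm}\label{sharp}
Let $k$ be a field, let $R=k[s]_{(s)}$, and let $n\geqslant 2$. There
exist commutative $R$-algebras $A_1$ and $A_2$ of finite type with
$K_{-n}(A_1)\cong K_{-n}(A_2)\cong\Z$ and with the following
properties.
\begin{enumerate}
\item[(1)] The algebra $A_1$ is flat, and each of its fibers is smooth
modulo an ideal of square zero. In particular, the fibers satisfy
{\rm (i)} and {\rm (ii)} of Theorem~\ref{main} with $d=0$.
\item[(2)] The underived fibers of $A_2$ are smooth.
\end{enumerate}
\end{bigthm}

Throughout, a quasi-coherent dg algebra on $X$ means an associative
algebra object in the derived $\infty$-category of quasi-coherent
modules. Modules are right modules, and $\pi_n$ denotes the $n$th
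homology group. We identify $\pi_0C$-modules with discrete
$C$-modules. A subscript, as in $\A_Y$ or $A_S$, denotes derived
base-change, and $K(Y,\A)$ means $K(Y,\A_Y)$. Other tensor products
are underived unless marked with an $L$.

\section{Descent for blow-ups}

In this section, $X$ is a noetherian scheme of finite dimension and
$\A$ is any connective quasi-coherent dg algebra on $X$. We reduce the
vanishing problem to valuation rings. We use the following known
properties of $K$-theory.

\begin{enumerate}
\item[(K1)] The presheaf $K(-,\A)$ satisfies Nisnevich
descent~\cite[Section~2]{stapleton}, and the functor
$S\mapsto K(\A_S)$ preserves filtered colimits of rings~\cite{bgt}.
\item[(K2)] Let $C\to C'$ be a map of connective dg rings that is
surjective on $\pi_0$ with nilpotent kernel. Then $K_q(C)\to K_q(C')$
is bijective for $q\leqslant 0$ and surjective for $q=1$. For rings,
this is classical~\cite{bass}. The general case follows, since
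$K_q(C)=K_q(\pi_0C)$ for $q\leqslant 1$;
see~\cite[Theorem~9.53]{bgt} and~\cite[Section~2]{lt}.
\item[(K3)] Let $Y'\to Y$ be a proper morphism of noetherian
$X$-schemes that is an isomorphism over the complement of a closed
subscheme $Z$. Let $Z_n$ be the $n$th infinitesimal neighborhood of
$Z$, and let $Z_n'=Z_n\times_YY'$. Then the homotopy groups of the
fiber of
$$K(Y,\A)\to K(Y',\A)\times_{K(Z_n',\A)}K(Z_n,\A)$$
are pro-zero as $n$ varies. This is the descent theorem
of~\cite[Theorem~A]{kst} and~\cite[Theorem~A.8]{lt}, in the form with
coefficients given in~\cite[Section~2]{stapleton}.
\item[(K4)] The map $K(C[t])\to K(C[t^{\pm1}])$ is naturally split
injective with cofiber $NK(C)\oplus\Sigma K(C)$. This is Bass'
fundamental theorem; see~\cite[Theorem~6.6]{tt}
and~\cite[Section~3]{stapleton}.
\end{enumerate}

To treat vanishing and homotopy invariance together, we set
$$E(Y)=K(Y,\A)\oplus\Sigma^{-1}NK(Y,\A),\qquad
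E_q(Y)=K_q(Y,\A)\oplus NK_{q+1}(Y,\A).$$
Since $NK(-,\A)$ is a retract of $K(-,\A[t])$, properties (K1) and
(K3) hold for $E$. The proof of the next result follows~\cite{kst},
with a limit argument in place of the flattening argument
of~\cite{ks}.

\begin{theorem}\label{criterion}
Suppose that $E(V)$ is connective for every valuation ring $V$ over
$X$. Then $E_q(Y)=0$ for every scheme $Y$ of finite type over $X$ and
every $q<-\dim(Y)$.
\end{theorem}

\begin{proof}
We show by induction on $m\geqslant -1$ that $E_q(Y)=0$ whenever
$\dim(Y)\leqslant m$ and $q<-m$. If $m=-1$, then $Y$ is empty. So let
$m\geqslant 0$ and $q<-m$. For a Zariski sheaf of spectra $F$ on $Y$,
there is a strongly convergent spectral sequence
\begin{equation}\label{ss}
H^i(Y,a_{\operatorname{Zar}}\pi_jF)\Rightarrow\pi_{j-i}F(Y),
\end{equation}
concentrated in the range $0\leqslant i\leqslant m$. By (K2), the
fiber of $E(U)\to E(U_{\red})$ is connective for every affine open
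$U\subset Y$. Hence, \eqref{ss} shows that $E_q(Y)\to E_q(Y_{\red})$
is injective, and we may assume that $Y$ is reduced.

Suppose, for the moment, that $Y$ is integral. We claim that
\begin{equation}\label{kill}
\colim_{Y'}E_q(Y')=0,
\end{equation}
where $Y'$ runs through the cofiltered system of integral schemes
proper and birational over $Y$. Each $Y'$ has dimension at most $m$,
so we may take the colimit of the spectral sequences~\eqref{ss}. It
then suffices to show that
$\colim H^i(Y',a_{\operatorname{Zar}}E_j)=0$ for $j<0$.
By~\cite[Tag~0A37]{stacks}, this colimit is the cohomology of the
limit of the spaces $Y'$ with coefficients in the colimit of the
inverse images of the sheaves $a_{\operatorname{Zar}}E_j$. By (K1),
the stalk of this sheaf at a point $(y')$ is $E_j(V)$, where
$V=\colim\OO_{Y',y'}$. This ring is a valuation ring, because the
closure of the graph of any rational function in
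$Y\times\mathbb{P}^1$ occurs among the $Y'$. So the sheaf is zero for
$j<0$, which proves~\eqref{kill}.

Now let $Y$ be reduced, and let $\gamma\in E_q(Y)$. We
apply~\eqref{kill} to each irreducible component of $Y$ and take the
disjoint union of the resulting schemes. This gives a proper morphism
$Y'\to Y$ that annihilates $\gamma$ and is an isomorphism outside a
nowhere dense closed subscheme $Z$ with nowhere dense preimage. The
schemes $Z_n'$ have dimension at most $m-1$, so $E_{q+1}(Z_n')=0$ by
induction. Likewise, $E_q(Z_n)=0$. Therefore, (K3) shows that
$E_q(Y)\to E_q(Y')$ is injective, and hence, $\gamma=0$.
\end{proof}

\section{Regular dg rings}

We collect the facts about perfect modules that we need, and we give a
criterion for the vanishing of negative $K$-groups with supports. We
refer to~\cite[Sections~7.2.2 and~7.2.4]{lurie} for the basic
properties of projective and perfect modules over a connective dg ring
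$C$. In particular, a $\pi_0C$-module is finitely presented if and
only if it is of the form $\pi_0P$ with $P$ connective and perfect.

\begin{lemma}\label{kernel}
Let $0\to M'\to M\to M''\to 0$ be an exact sequence of
$\pi_0C$-modules. If $M$ is finitely presented and $M''$ is perfect
over $C$, then $M'$ is finitely presented.
\end{lemma}

\begin{proof}
Choose a connective perfect module $P$ with $\pi_0P=M$. The fiber of
the map $P\to M''$ is connective and perfect, and its $\pi_0$ is $M'$.
\end{proof}

\begin{lemma}\label{nakayama}
Let $S$ be a commutative artinian local ring with residue field
$\kappa$, let $C$ be a connective dg $S$-algebra, and let $M$ be a
connective $C$-module. If $M\otimes_S^L\kappa$ is perfect over
$C_\kappa$, then $M$ is perfect over $C$.
\end{lemma}

\begin{proof}
The maximal ideal of $S$ is nilpotent, so $\pi_0M$ is finitely
generated over $\pi_0C$. Suppose that $M\otimes_S^L\kappa$ has
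Tor-amplitude at most $n$. We argue by induction on $n\geqslant 0$. If
$n>0$, we choose a map $C^r\to M$ that is surjective on $\pi_0$. Its
fiber is connective, and the base-change of the fiber to $\kappa$ has
Tor-amplitude at most $n-1$. So the fiber is perfect, and hence, so is
$M$.

If $n=0$, then $M\otimes_S^L\kappa$ is finitely generated and
projective. Since idempotents lift along nilpotent ideals, it is the
base-change of a finitely generated projective $C$-module $P$. We lift
the map $P\to M\otimes_S^L\kappa$ to a map $P\to M$. The cofiber $Q$
is connective, and $Q\otimes_S^L\kappa=0$. Nakayama's lemma for a
nilpotent ideal shows that $Q$ has no lowest non-zero homology group.
Thus, $M\simeq P$.
\end{proof}

By a \emph{Laurent extension} of $C$, we mean a dg ring of the form
$$C[t_1,\dots,t_r,u_1^{\pm1},\dots,u_l^{\pm1}],\qquad r,l\geqslant 0.$$
The following is a form of Hilbert's syzygy theorem, and the proof is
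the classical one; compare~\cite[Section~3]{agh}.

\begin{lemma}\label{hilbert}
If $C[t]$ is regular, then so is $C[t^{\pm1}]$. If $C$ is regular
noetherian, then so is every Laurent extension of $C$.
\end{lemma}

\begin{proof}
Every finitely presented $\pi_0C[t^{\pm1}]$-module is the localization
of a finitely presented $\pi_0C[t]$-module. This proves the first
statement. For the second, by Hilbert's basis theorem, it remains to
show that a finitely generated $\pi_0C[t]$-module $M$ is perfect over
$C[t]$.

Let $M_0$ be a finitely generated $\pi_0C$-submodule that generates
$M$, and set $M_n=M_0+M_0t+\dots+M_0t^n$. Since $\pi_0C$ is right
noetherian, there exists $m$ such that the surjections
$t\colon M_n/M_{n-1}\to M_{n+1}/M_n$ are bijective for $n>m$. We claim
that the sequence
$$0\to M_m[t]\to M_{m+1}[t]\to M\to 0$$
is exact, where the first map takes $x\otimes g$ to
$x\otimes tg-xt\otimes g$. Exactness at the two ends is clear. Suppose
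that $\sum_{i\leqslant r}x_i\otimes t^i$ maps to zero in $M$. If
$r=0$, then it is zero. If $r>0$, then $x_rt^r\in M_{m+r}$, so
$x_r\in M_m$ by the choice of $m$. Subtracting the image of
$x_r\otimes t^{r-1}$ lowers $r$, and the claim follows. The first two
terms of the sequence are induced from perfect $C$-modules, so $M$ is
perfect.
\end{proof}

Let $S$ be a commutative ring, let $I=(f_1,\dots,f_e)$ be an ideal,
and let $C$ be a connective dg $S$-algebra. A $C$-module is
\emph{supported on $I$} if it becomes zero when any one of the $f_i$
is inverted. We write $K(C\on I)$ for the $K$-theory of perfect
modules supported on $I$. By the localization theorem, it is the fiber
of the restriction map from $K(C)$ to the $K$-theory of the complement
of $\Spec S/I$ with coefficients in $C$. In particular, (K4) also
holds with supports.

We say that $C$ is \emph{regular along $I$} if the Koszul complex of
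$C$ on $f_1,\dots,f_e$ has only finitely many non-zero homology
groups, and if every finitely presented $\pi_0C$-module annihilated by
a power of $I$ is perfect over $C$. The next proof adapts the
classical argument for regular rings~\cite[Chapter~XII]{bass}.

\begin{prop}\label{supports}
Suppose that every Laurent extension of $C$ is regular along $I$. Then
$K_q(C\on I)=0$ for $q<0$, and $NK_q(C\on I)=0$ for $q\leqslant 0$.
\end{prop}

\begin{proof}
Let $D$ be a Laurent extension of $C$, and let $P$ be a perfect
$D$-module supported on $I$. By compactness, a power of each $f_i$
acts by zero on $P$. So $P$ is a retract of its Koszul complex on
powers of the $f_i$. It therefore lies in the thick subcategory
generated by the Koszul complex of $D$ on $f_1,\dots,f_e$, and hence,
has only finitely many non-zero homology groups. The lowest of these
is finitely presented and annihilated by a power of $I$, so it is
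perfect. By induction, all of them have these properties. It follows
that $K_0(D\on I)$ is generated by the classes of the finitely
presented $\pi_0D$-modules annihilated by a power of $I$.

We apply this to $D[t^{\pm1}]$. Let $M$ be a finitely presented
$\pi_0D[t^{\pm1}]$-module with $I^NM=0$. It is the localization of a
finitely presented $\pi_0D[t]$-module $M'$, and therefore also of
$M'/I^NM'$, which is perfect over $D[t]$. This shows that
$$K_0(D[t]\on I)\to K_0(D[t^{\pm1}]\on I)$$
is surjective. By (K4), the groups $NK_0(D\on I)$ and $K_{-1}(D\on I)$
are zero for every Laurent extension $D$. Again by (K4), the groups
$NK_q(D\on I)$ and $K_{q-1}(D\on I)$ are summands of
$K_q(D[t^{\pm1}]\on I)$. The proposition follows by descending
induction on $q$.
\end{proof}

\section{Algebras over valuation rings}

In this section, we prove Theorems~\ref{perfect} and~\ref{valuation}.
Let $R$, $A$, $V$, and $f$ be as in Theorem~\ref{perfect}, and let
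$\m$ and $\kappa$ be the maximal ideal and the residue field of $V$.
We fix $N\geqslant 1$ and set $W=V/f^N$.

The ideals of $W$ are totally ordered, and its maximal ideal consists
of nilpotent elements. If we localize a finitely generated
$R$-subalgebra of $W$ at its intersection with the maximal ideal, we
obtain a noetherian local subring of $W$ whose maximal ideal is nil.
Such a ring is artinian. Hence, $W$ is the filtered union of artinian
local $R$-subalgebras. This is where we use that $R$ is noetherian.

\begin{lemma}\label{step}
Let $M$ be a finitely presented $\pi_0A_W$-module. There exists
$c\in W$ with the following properties.
\begin{enumerate}
\item[(1)] The module $M/cM$ is perfect over $A_V$.
\item[(2)] Either $c=0$, or the surjection $M/\m M\to cM/\m cM$ given
by multiplication by $c$ is not injective.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose an artinian local $R$-subalgebra $S\subset W$ and a finitely
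presented $\pi_0A_S$-module $M_0$ such that $M\cong M_0\otimes_SW$.
Let $\m_0$ and $\kappa_0$ be the maximal ideal and the residue field
of $S$. Lifting a basis of the $\kappa_0$-vector space $M_0/\m_0M_0$,
we obtain an exact sequence of $S$-modules
$$0\to Q\to L\to M_0\to 0,$$
where $L$ is free, possibly of infinite rank, and $Q\subset\m_0L$. The
map to $M_0$ is surjective because $\m_0$ is nilpotent.

Let $J\subset\m_0$ be the ideal generated by all coordinates of all
elements of $Q$. Since $S$ is noetherian, finitely many of these
coordinates generate $J$. Since the ideals of $W$ are totally ordered,
one of them generates $JW$. We let $c$ be such a coordinate, with
$c=0$ if $J=0$.

The module $\bar M=M_0/JM_0=L/JL$ is free over $\bar S=S/J$. Hence,
$\bar M\otimes_{\bar S}^L\kappa_0$ is discrete. It is finitely
presented over $\pi_0A_{\kappa_0}$, so it is perfect over the regular
dg ring $A_{\kappa_0}$. By Lemma~\ref{nakayama}, the module $\bar M$
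is perfect over $A_{\bar S}$. Using again that $\bar M$ is free over
$\bar S$, we find that
$$M/cM\simeq\bar M\otimes_{\bar S}^LW/cW$$
is perfect over $A_{W/cW}$. Now $W/cW=V/bV$ for some non-zero
$b\in V$. So $A_{W/cW}$ is the cofiber of $b\colon A_V\to A_V$, and
therefore, is perfect over $A_V$. This proves~(1).

Suppose that $c\neq 0$, and let $y\in Q$ be an element that has $c$ as
a coordinate. All coordinates of $y$ lie in $cW$. So we may write
$y=cx$ in $L\otimes_SW$, where one coordinate of $x$ is equal to $1$.
The image of $x$ in $M$ is annihilated by $c$, and its class in
$M/\m M=L\otimes_S\kappa$ is non-zero. This proves~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perfect}]
Let $M$ be a finitely presented $\pi_0A_V$-module annihilated by
$f^N$. We define a sequence of submodules by $M^0=M$ and
$M^{i+1}=c_iM^i$, where $c_i$ is the element that Lemma~\ref{step}
provides for $M^i$. Each quotient $M^i/M^{i+1}$ is perfect over $A_V$.
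By Lemma~\ref{kernel}, the module $M^{i+1}$ is again finitely
presented, so the construction can be continued.

If all the $c_i$ were non-zero, then
$$M^0/\m M^0\to M^1/\m M^1\to M^2/\m M^2\to\cdots$$
would be an infinite sequence of surjections of finitely generated
$\pi_0A_\kappa$-modules, none of them injective. This is impossible,
since $\pi_0A_\kappa$ is right noetherian. Hence, $M^i=0$ for some
$i$, and $M$ is a finite extension of perfect modules.
\end{proof}

We return to the notation of Section~1, and we write $E(S\on I)$ for
the version of $E$ with supports.

\begin{lemma}\label{rank}
Let $\A$ be a connective quasi-coherent dg algebra on $X$. Suppose
that $E(\kappa)$ is connective for every field $\kappa$ over $X$.
Suppose also that $E(V\on f)$ is connective whenever $V$ is a
valuation ring over $X$ and $f\in V$ is a non-zero element such that
the radical of $fV$ is maximal. Then $E(V)$ is connective for every
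valuation ring $V$ over $X$.
\end{lemma}

\begin{proof}
The ring $V$ dominates a quotient $R$ of a local ring of $X$. It is
the filtered union of its intersections with the subfields of its
fraction field that are finitely generated over the fraction field of
$R$. These valuation rings have finite rank by Abhyankar's
inequalities~\cite[Chapter~VI, \S10, and Appendix~2]{zs}. By (K1), we
may therefore assume that $V$ has finite rank, and we argue by
induction on the rank.

In rank zero, $V$ is a field. In positive rank, we choose an element
$f$ of the maximal ideal that lies in no other prime ideal. Then
$V[1/f]$ has smaller rank, and the outer terms of the fiber sequence
$$E(V\on f)\to E(V)\to E(V[1/f])$$
are connective. Hence, so is the middle term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{valuation}]
We verify the hypotheses of Lemma~\ref{rank}. We may assume that
$X=\Spec R$, and we write $A$ for the dg algebra that corresponds to
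$\A$. By Lemma~\ref{hilbert}, every Laurent extension of $A$ has
regular noetherian fibers. So Proposition~\ref{supports} with $I=0$
shows that $E(\kappa)$ is connective. By the same proposition, it
remains to show that $A_V$ is regular along $(f)$ for every $A$ with
regular noetherian fibers.

The condition on modules is Theorem~\ref{perfect}. The Koszul complex
of $A_V$ on $f$ is $A\otimes_R^LW$ with $W=V/f$. We choose an artinian
local $R$-subalgebra $S\subset W$ with residue field $\kappa_0$. The
$S$-module $W$ has a finite filtration whose quotients are
$\kappa_0$-vector spaces. Hence, $A\otimes_R^LW$ is a finite extension
of direct sums of copies of $A_{\kappa_0}$. It therefore has only
finitely many non-zero homology groups.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{coherent}}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{hilbert}, Theorem~\ref{valuation} applies to each of the
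algebras $\A[t_1,\dots,t_r]$. This is the only way in which we use the
hypothesis on the fibers. Theorem~\ref{criterion} now shows that for
every scheme $Y$ of finite type over $X$,
\begin{equation}\label{bounds}
\begin{aligned}
K_q(Y,\A[t_1,\dots,t_r])&=0&&\text{for } q<-\dim(Y),\\
NK_q(Y,\A[t_1,\dots,t_r])&=0&&\text{for } q\leqslant-\dim(Y).
\end{aligned}
\end{equation}
This proves (i) and, by induction on $r$, also (ii).

To prove (iii), let $KH(Y,\A)$ be the geometric realization of the
simplicial spectrum $K(Y,\A[\Delta^\bullet])$. In the spectral
sequence of this simplicial spectrum for $Y=X$, the rows of degree at
most $-d$ are constant by (ii). So
$K_{-d}(X,\A)\cong KH_{-d}(X,\A)$. In the same way,
Theorem~\ref{valuation} gives $K_j(\A_V)\cong KH_j(\A_V)$ for
$j\leqslant 0$ and every valuation ring $V$ over $X$.

We claim that $KH(-,\A)$ satisfies $\cdh$-descent on schemes of finite
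type over $X$. Nisnevich descent follows from (K1). In the situation
of (K3), the fibers for the algebras $\A[\Delta^r]$ have pro-zero
homotopy groups, and by~\eqref{bounds} they are bounded below
uniformly in $n$ and $r$. So their geometric realizations have
pro-zero homotopy groups. But $KH(Z_n,\A)$ and $KH(Z_n',\A)$ do not
depend on $n$, by Zariski descent and the invariance of $KH$ under the
maps considered in (K2)~\cite[Section~3]{lt}. The claim follows.

We obtain a spectral sequence
$$H^i_{\cdh}(X,a_{\cdh}KH_j(-,\A))\Rightarrow KH_{j-i}(X,\A),$$
whose terms vanish for $i>d$ by~\cite[Theorem~12.5]{sv}. The henselian
valuation rings form a conservative family of points for the
$\cdh$-topology~\cite{gk}. Hence, the sheaf $a_{\cdh}KH_j(-,\A)$ is
zero for $j<0$ and is isomorphic to $a_{\cdh}K_0(-,\A)$ for $j=0$.
This proves (iii).
\end{proof}

\begin{cor}\label{examples}
Let $R$ be a commutative noetherian ring of dimension $d$, and let $A$
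be one of the following.
\begin{enumerate}
\item[(a)] An $R$-algebra with an exhaustive multiplicative filtration
$F_0\subset F_1\subset\cdots$ by $R$-submodules such that $\gr A$ is
flat over $R$ and the fibers of $\gr A$ are right noetherian of finite
right global dimension.
\item[(b)] An iterated skew polynomial or skew Laurent extension of
$R$, formed with $R$-linear automorphisms and $R$-linear skew
derivations.
\item[(c)] A smooth and proper connective dg algebra over a smooth
commutative $R$-algebra $S$.
\end{enumerate}
Then $K_q(A)=0$ for $q<-d$, and
$K_{-d}(A)\cong K_{-d}(A[t_1,\dots,t_r])$ for all $r$.
\end{cor}

Case (a) includes the Weyl algebras over $R$ and the enveloping
algebras of Lie algebras that are finitely generated and projective
over $R$. Case (b) includes quantum affine spaces and quantum tori
with arbitrary parameters in $R^\times$.

\begin{proof}
In case (a), the algebra $A$ is flat, and $A_\kappa$ is filtered with
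associated graded ring $(\gr A)_\kappa$. So $A_\kappa$ is regular
noetherian by~\cite[1.6.9 and~7.6.18]{mr}. In case (b), the algebra
$A$ is free over $R$, and $A_\kappa$ is an extension of $\kappa$ of
the same kind. It is regular noetherian
by~\cite[1.2.9, 1.4.5, and~7.5.3]{mr}. In case (c), the total homology
of $A_\kappa$ is finite over the regular noetherian ring $S_\kappa$. A
finitely generated $\pi_0A_\kappa$-module is perfect over $S_\kappa$,
and hence, by smoothness, over
$A_\kappa$~\cite[Section~2]{stapleton}. In each case,
Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coherent}]
The hypothesis passes to $\A[t_1,\dots,t_r]$. By the proof of
Theorem~\ref{main}, it therefore suffices to verify the hypotheses of
Lemma~\ref{rank}. Lemma~\ref{hilbert} shows that all Laurent
extensions of all fibers of $\A$ are regular.

First, let $S$ be a regular noetherian local ring over $X$ with
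maximal ideal $\mathfrak{n}$ and residue field $\kappa$, and let $C$
be a Laurent extension of $\A_S$. The Koszul complex of $C$ on a
regular system of parameters is $C_\kappa$. It is perfect over $C$ and
has only finitely many non-zero homology groups. Let $M$ be a finitely
presented $\pi_0C$-module with $\mathfrak{n}^NM=0$. Then
$M/\mathfrak{n}M$ is perfect over $C_\kappa$, and hence, over $C$. By
Lemma~\ref{kernel}, the module $\mathfrak{n}M$ is finitely presented,
so $M$ is perfect by induction on $N$. Thus, $C$ is regular along
$\mathfrak{n}$, and Proposition~\ref{supports} shows that
$E(S\on\mathfrak{n})$ is connective. This includes the case of a
field. Moreover, for $f\in S$, the filtration of $E(S\on f)$ by
codimension of support is finite, and its quotients are sums of the
spectra $E(S_{\mathfrak{p}}\on\mathfrak{p})$ with $f\in\mathfrak{p}$.
So $E(S\on f)$ is connective.

Now let $V$ and $f$ be as in Lemma~\ref{rank}, and let $R$ be the
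local ring of $X$ at the image of the closed point of $\Spec V$. The
$f$-adic completion $\hat V$ is a valuation ring in which $f\neq 0$,
and $\hat V/f=V/f$. Hence, base-change identifies the perfect modules
supported on $f$ over $\A_V$ and over $\A_{\hat V}$. The maximal ideal
of $R$ generates a nilpotent ideal in each $V/f^N$, so $\hat V$ is an
algebra over the completion $\hat R$, which is an excellent
$\mathbb{Q}$-algebra. Every integral scheme of finite type over
$\hat R$ admits a proper birational morphism from a regular
scheme~\cite[Theorem~1.1]{temkin}. We apply this to the finitely
generated $\hat R$-subalgebras of $\hat V$ and take the local rings at
the centers of $\hat V$. It follows that $\hat V$ is the filtered
union of regular noetherian local $\hat R$-subalgebras $S$ that
contain $f$. Therefore,
$$E(V\on f)\simeq E(\hat V\on f)\simeq\colim_S E(S\on f)$$
is connective.
\end{proof}

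\section{Proof of Theorem~\ref{sharp}}

Both examples are built from a degeneration of a smooth variety to the
boundary of a simplex. Let
$$P=k[x_0,\dots,x_n]/(x_0+\dots+x_n-1),\qquad g=x_0x_1\cdots x_n,$$
and let $B=(P\otimes_kR)/(s-g)$. The ring $B$ is a localization of
$P$, and hence, is regular. The ring $B/sB=P/gP$ is the coordinate
ring of $\partial\Delta_k^n$, so $K_{1-n}(B/sB)\cong\Z$. The generic
fiber $B[1/s]$ is smooth over $k(s)$. Indeed, by the Jacobian
criterion, the coordinates $x_i$ of a singular geometric point would
all be equal. This would give $(n+1)x_0=1$ and $s=x_0^{n+1}$, which is
impossible, since $s$ is transcendental over $k$.

\begin{lemma}\label{milnor}
Let $T$ be a commutative regular noetherian ring, let $T\to B/sB$ be a
ring homomorphism, and let $A=B\times_{B/sB}T$. Then
$K_{-n}(A)\cong\Z$.
\end{lemma}

\begin{proof}
Since $B\to B/sB$ is surjective, the Mayer--Vietoris sequence of Bass
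and Milnor~\cite[Theorem~III.4.3]{kbook} gives an exact sequence
$$K_{1-n}(B)\oplus K_{1-n}(T)\to K_{1-n}(B/sB)\to K_{-n}(A)\to
K_{-n}(B)\oplus K_{-n}(T).$$
The outer terms vanish, because $B$ and $T$ are regular and
$n\geqslant 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $S\subset B$ be the $R$-subalgebra generated by the elementary
symmetric functions $e_2,\dots,e_n$ of $x_0,\dots,x_n$. We have
$e_1=1$ and $e_{n+1}=s$ in $B$. So $S$ is a polynomial ring over $R$,
and $B$ is a finite free $S$-module. We set
$$A_1=S+sB=B\times_{B/sB}S/sS.$$
This algebra is finite over $S$ and torsion-free over $R$, so it is
flat and of finite type over $R$. Its generic fiber is $B[1/s]$. The
ideal $sB\subset A_1$ satisfies $(sB)^2\subset sA_1$, and
$A_1/sB=k[e_2,\dots,e_n]$. This proves the first statement in~(1), and
the second follows from (K2).

Next, we set $A_2=(P\otimes_kR)/(s(s-g))$. Then $A_2/sA_2=P$ and
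$A_2[1/s]=B[1/s]$, which proves~(2). The elements $s$ and $s-g$ are
non-associate primes in the factorial ring $P\otimes_kR$, so
$A_2=B\times_{B/sB}P$. Finally, Lemma~\ref{milnor} applies to both
$A_1$ and $A_2$.
\end{proof}

\begin{question}\label{open}
Does Theorem~\ref{coherent} hold for all noetherian schemes $X$ of
finite dimension? Lemma~\ref{step} uses only that the fibers are
regular. But without the ascending chain condition, we cannot show
that the construction in the proof of Theorem~\ref{perfect} stops, and
our proof of Theorem~\ref{coherent} relies on resolution of
singularities instead.
\end{question}

\end{document}
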